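\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fw}{\mathfrak w}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fsum}{\sideset{}{^\flat}\sum}
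\newcommand{\psum}{\sideset{}{^*}\sum}

\begin{document}
\title{Simultaneous primes in Beatty sequences with arbitrary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the Maynard--Tao theorem for linear forms with real coefficients: among any $k\ge e^{Cm}$ admissible sequences $\lfloor\alpha_in+\beta_i\rfloor$, at least $m$ are simultaneously prime for $\gg x/(\log x)^k$ integers $n\in[x,2x)$. No Diophantine condition is imposed. The case of equal slopes extends a theorem of Chua, Park and Smith to every irrational slope $\alpha>1$. We also show that, given finitely many irrational Beatty sequences, infinitely often a quarter of them contain $m$ primes each within a common bounded range of indices. Consequently, for every real $u>0$ there is a $j\in\{1,2,3,4\}$ such that $|u^jp-q|$ is bounded along infinitely many pairs of primes $p,q$.
\end{abstract}
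\maketitle

\section{Introduction and statement of results}

The Prime $k$-tuples Conjecture predicts that integer linear forms with no local obstruction are simultaneously prime infinitely often. The same prediction makes sense for real coefficients once we take integer parts.

Let $\mathcal L=\{L_1,\dots,L_k\}$, where $L_i(n)=\lfloor\alpha_in+\beta_i\rfloor$ with $\alpha_i>0$ and $\beta_i\in\R$. We call $\mathcal L$ \emph{admissible} if, for every positive integer $W$, there are infinitely many positive integers $n$ for which $L_1(n),\dots,L_k(n)$ are distinct and coprime to $W$. For distinct integer forms this is the usual notion. By Kronecker's theorem it is automatic when $1,\alpha_1,\dots,\alpha_k$ are linearly independent over $\mathbb Q$.

\begin{conjecture}[Prime $k$-tuples Conjecture for real forms]
For admissible $\mathcal L$, the numbers $L_1(n),\dots,L_k(n)$ are all prime for infinitely many $n$.
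\end{conjecture}

After the work of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} and of Zhang \cite{Zha}, Maynard \cite{May15,May16} and, independently, Tao showed that for integer forms $\gg\log k$ of the $L_i(n)$ are prime infinitely often.

Chua, Park and Smith \cite[Theorem 1.1]{CPS} carried this method over to a single Beatty sequence. For $\alpha$ irrational of finite type, they found $\Delta$ and $B$, depending on $\alpha$ and $m$, such that for $\gg x/(\log x)^B$ integers $n\in[x,2x)$ there are $m$ primes $\lfloor\alpha r\rfloor$ with $n\le r\le n+\Delta$. Baker and Zhao \cite{BZ} obtained $m$ Beatty primes in $[x,2x)$ with diameter $\ll\alpha(\log\alpha+m)e^{8m}$ for all large $x$ when $\|r/\alpha\|\gg r^{-3}$. For every irrational $\alpha>1$ they obtained the exponent $7.743$ along a special sequence of $x$. Shao and Ter\"av\"ainen \cite{ST} proved that primes in polynomial Bohr sets have bounded gaps.

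In these works the primes differ by fixed integers, so that the sieve conditions are ordinary congruences. For two slopes with irrational ratio, the published results that we know of hold only for almost all slopes \cite[Chapter 6]{Har}, \cite{LP}. Our main theorem applies to every admissible system.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $m\ge1$ and $k\ge e^{Cm}$, and let $L_i(n)=\lfloor\alpha_in+\beta_i\rfloor$, $1\le i\le k$, form an admissible set. Then for all large $x$,
$$\#\{x\le n<2x:\ \text{at least $m$ of }L_1(n),\dots,L_k(n)\text{ are prime}\}\gg_{\mathcal L}\frac{x}{(\log x)^k}.$$
\end{theorem}

Taking equal slopes, we recover the theorem of \cite{CPS} without the finite type hypothesis, and with $\Delta$ and $B$ independent of $\alpha$.

\begin{corollary}\label{single}
For every $m\ge1$ there are $\Delta_m,B_m\le e^{O(m)}$ such that, for every irrational $\alpha>1$, every real $\beta$ and all large $x$,
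$$\#\{x\le n<2x:\ \lfloor\alpha r+\beta\rfloor\text{ is prime for $m$ integers }r\in[n,n+\Delta_m]\}\gg_{\alpha,\beta,m}\frac{x}{(\log x)^{B_m}}.$$
\end{corollary}

Li and Pan \cite{LP} conjectured that $\lfloor up\rfloor$ is prime for infinitely many primes $p$ whenever $u>0$ is irrational. Independent slopes give a result in this direction.

\begin{corollary}\label{ratios}
Let $u_1,\dots,u_k>0$ be linearly independent over $\mathbb Q$, with $k\ge e^{Cm}$. There are $i_1<\dots<i_m$ such that the numbers $\lfloor pu_{i_s}/u_{i_1}\rfloor$, $1\le s\le m$, are all prime for infinitely many primes $p$. In particular, for every transcendental $u>0$ there is a positive integer $j\le e^{2C}$ such that $\lfloor u^jp\rfloor$ is prime for infinitely many primes $p$.
\end{corollary}

If the index may move by a bounded amount, as it does in \cite{CPS}, then we find primes in a fixed proportion of the sequences.

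\begin{theorem}\label{quarter}
Let $L_1,\dots,L_J$ be Beatty sequences with positive irrational slopes, and let $m\ge1$. There are $\Delta,B>0$ such that, for all large $x$, the following holds for $\gg x/(\log x)^B$ integers $n\in[x,2x)$: for at least $J/4$ of the indices $j$, there are $m$ distinct primes among $L_j(n),\dots,L_j(n+\Delta)$.
\end{theorem}

The five slopes $c,cu,\dots,cu^4$, with $c$ chosen to make them irrational, give the next statement.

\begin{corollary}
For every real $u>0$ there are $j\in\{1,2,3,4\}$ and $K>0$ such that $|u^jp-q|\le K$ for infinitely many pairs of primes $p,q$.
\end{corollary}

\begin{remark}
The conjecture itself contains the Twin Prime Conjecture, and we do not prove it. The constant $C$ is computable but large. For a single slope we do not improve the numerical exponents of \cite{BZ}.
\end{remark}

Section \ref{prelim} describes the method and collects the tools. Theorem \ref{main} and its corollaries are proved in Section \ref{secmain}, and Theorem \ref{quarter} in Section \ref{secquarter}.

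\section{Preliminaries}\label{prelim}

We write $e(t)=e^{2\pi \mathrm it}$, and $\|t\|$ for the distance from $t$ to $\Z$. The letters $p,\ell$ denote primes, $\phi$ is Euler's function, $\sum^*$ runs over primitive characters, and $W(y)=\prod_{p\le y}p$. The parameter $x$ is large. Implied constants may depend on the fixed data, except that those in $O(\delta)$ are absolute. The notation $A\lesssim_XB$ means that $A\ll(\log X)^{C'}B$ with $C'$ depending only on $k$, and $\lesssim$ stands for $\lesssim_x$.

\subsection{Overview of the method}
The conditions $d_i\mid L_i(n)$ are governed by the frequencies $\sum_i\alpha_ih_i/d_i$. Even for badly approximable slopes, treating each frequency separately gives a level of distribution of order $1/k$ only, which is useless for Maynard's sieve. We obtain a level independent of $k$ and of the slopes. The new point is Lemma \ref{few}: sums of fractions with distinct prime denominators are all different, and therefore few primes can take part in a near-relation among the frequencies. This makes divisibility by large primes independent. Small primes are then handled by induction on their size.

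We work with lattice points near a line. Fix $\ba=(\alpha_0,\dots,\alpha_k)$ with $\alpha_0=1$ and all $\alpha_i>0$, a point $\bb\in\Z^{k+1}$, and $0<\epsilon<1/4$. Fix a smooth $\psi:\R\to[0,1]$ supported on $[-\epsilon,\epsilon]$, with $\psi(0)>0$ and $\widehat\psi(\xi)\ll\exp(-|\xi|^{1/2})$. Let $n_i(t)$ be the integer nearest to $\alpha_it+b_i$, and for a function $F$ on $\Z^{k+1}$ put
$$\Phi(t)=\prod_{i=0}^k\psi(\alpha_it+b_i-n_i(t)),\qquad \av F=\frac1x\int_x^{2x}F(\bn(t))\Phi(t)\,dt.$$
The \emph{tube} $\mathcal T(x)$ is the set of points $\bn(t)$ with $x\le t\le2x$ and $\Phi(t)>0$.

Let $\mathcal U\subseteq\R^{k+1}$ be the smallest rational subspace containing $\ba$, and let $\Gamma=\mathcal U\cap\Z^{k+1}$. Since $\alpha_i\ne0$, the $i$th coordinate maps $\Gamma$ onto $\Gamma_i\Z$ for some integer $\Gamma_i\ge1$. The number $W_0=k!\,\Gamma_1\cdots\Gamma_k$ depends only on $\ba$. We assume the following throughout.

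\begin{hyp}\label{hyp}
The integers $b_1,\dots,b_k$ are distinct and coprime to $W_0$.
\end{hyp}

It follows that $n_1,\dots,n_k$ are distinct on $\mathcal T(x)$.

Moduli are vectors $\bd=(d_1,\dots,d_k)$ of positive integers, with the convention $d_0=1$. Products, divisibility and least common multiples are taken entrywise, and $\bd$ is \emph{squarefree} if each entry is. Put $|\bd|=\prod d_i$ and $\mu(\bd)=\prod\mu(d_i)$. The vector $r^{(i)}$ has $r$ in position $i$ and $1$ elsewhere. As functions of $\bn$, let $\one_\bd$ be the indicator that $d_i\mid n_i$ for all $i$, let $S_y$ be the indicator that $(n_1\cdots n_k,W(y))=1$, and let $T_X=\prod_{i=1}^k2^{\#\{p\le X:\,p\mid n_i\}}$.

Each $n_i(t)$ is positive and $O(x)$, and takes each value on a set of measure $O(1)$. Together with H\"older's inequality this gives
\begin{equation}\label{moments}
\av{\one_{p^{(i)}}}\ll1/p,\qquad\av{T_X^{10}}\lesssim_X1.
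\end{equation}
We also have
\begin{equation}\label{rankin}
S_y=\sum_{\substack{e_1,\dots,e_k\mid W(y)\\|\be|\le\exp((\log y)^2)}}\mu(\be)\one_\be+O(T_y^2/y),
\end{equation}
because the omitted terms of the M\"obius expansion total at most $y^{-1}\sum_\be|\be|^{1/\log y}\one_\be\le T_y^2/y$ (Rankin's trick).

\subsection{Sieve weights}
Given $y$, the symbol $\sum^\flat$ restricts a sum to squarefree vectors or integers coprime to $W(y)$. Put
$$\fg(\bff)=\mu^2(|\bff|)/|\bff|,\qquad\fw=W(y)/\phi(W(y)).$$
The next lemma is the computation of \cite[Lemma 4.1 and Proposition 4.2]{Pol}, with a larger value of $y$.

\begin{lemma}\label{selberg}
Let $y=(\log x)^A$ and $R=x^c$ with $A,c>0$ fixed. Let $F\in C_c^\infty(\R^l)$ be real, where $l\le k$, and put
$$\lambda_\bff=\mu(\bff)F\Big(\frac{\log f_1}{\log R},\dots,\frac{\log f_l}{\log R}\Big),\qquad I(F)=\int_{[0,\infty)^l}(\partial_1\cdots\partial_lF)^2.$$
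Then, for $y<p\le R$ and $1\le i\le l$,
\begin{align*}
\fsum_{\bff,\bff'}\lambda_\bff\lambda_{\bff'}\,\fg([\bff,\bff'])&=(I(F)+o(1))\Big(\frac{\fw}{\log R}\Big)^l,\\
\fsum_{\bff,\bff'}\lambda_\bff\lambda_{\bff'}\,\fg([\bff,\bff',p^{(i)}])&\ll\frac1p\Big(\frac{\log p}{\log R}\Big)^2\Big(\frac{\fw}{\log R}\Big)^l.
\end{align*}
\end{lemma}

\begin{proof}
Write $F(t)=\int\widetilde F(\xi)\exp(-\sum_j(1+\mathrm i\xi_j)t_j)\,d\xi$ with $\widetilde F$ rapidly decreasing. Put $s_j=(1+\mathrm i\xi_j)/\log R$, and define $s_j'$ likewise. The first sum is the integral against $\widetilde F(\xi)\widetilde F(\xi')$ of
$$\prod_{p>y}\Big(1-\frac1p\sum_j\big(p^{-s_j}+p^{-s_j'}-p^{-s_j-s_j'}\big)\Big)=(1+o(1))\prod_j\frac{\zeta_y(1+s_j+s_j')}{\zeta_y(1+s_j)\zeta_y(1+s_j')},$$
where $\zeta_y$ is the zeta function without its Euler factors at $p\le y$. This is $\lesssim1$, so we may restrict to $|\xi|,|\xi'|\le\sqrt{\log x}$. In that range $\zeta_y(1+s)\sim1/(\fw s)$, and the product is asymptotic to $\fw^l\prod_js_js_j'/(s_j+s_j')$. The integral of the last expression is $I(F)(\fw/\log R)^l$. In the second sum the Euler factor at $p$, which was $1+o(1)$, is replaced by $p^{-1}(1-p^{-s_i})(1-p^{-s_i'})\ll p^{-1}|s_is_i'|(\log p)^2$.
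\end{proof}

\begin{lemma}[Linear sieve; {\cite[Chapter 11 and Section 12.7]{FI}}]\label{linear}
Let $y=(\log x)^A$ and $Z=x^c$ with $A,c>0$ fixed. There are weights $|\lambda_g^+|\le1$, supported on squarefree $g\le Z$ coprime to $W(y)$, such that $\lambda_1^+=1$, $\sum_{g\mid n}\lambda_g^+\ge0$ for all $n$, and
$$\sum_g\frac{\lambda_g^+}{\phi(g)}\le(2+o(1))\frac{\fw}{\log Z}.$$
For each $Z_1\in[1,Z]$, every $g$ in the support factors as $g_1g_2$ with $g_1\le Z_1$ and $g_2\le Z/Z_1$.
\end{lemma}

These are the upper bound weights of level $Z$ for the primes in $(y,Z^{1/3})$.

\subsection{Sums over primes}
We use Gallagher's prime number theorem \cite{Gal} in the following form.

\begin{theorem}[{\cite[Lemma 4.3]{MV}}]\label{gallagher}
There are absolute constants $c_1,c_2,c_3>0$ such that, for $\exp(\sqrt{\log N})\le P\le N^{c_1}$,
$$\sum_{r\le P}\ \psum_{\chi\bmod r}\ \max_{0\le h\le n\le N}\frac1{h+N/P}\Big|\sum_{n-h<p\le n}\chi(p)\log p-E_\chi\Big|\ll\exp\Big(-c_2\frac{\log N}{\log P}\Big),$$
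with an absolute implied constant. Here $h,n$ are integers, and $E_\chi=h$ for $r=1$. For at most one \emph{exceptional} character, $L(s,\chi)$ has a real zero $\beta\ge1-c_3/\log P$, and then $E_\chi=-\sum_{n-h<l\le n}l^{\beta-1}$. In all other cases $E_\chi=0$.
\end{theorem}

Since $L(1,\chi)\ne0$, the exceptional conductor tends to infinity with $P$. We also need three estimates of Vinogradov and Vaughan \cite[Chapters 25 and 28]{Dav}. If $(a,v)=1$, $|\xi-a/v|\le v^{-2}$, and $u,v,P\ll x$, then
\begin{gather}
\sum_{n\le u}\min(x/n,\|\xi n\|^{-1})\lesssim x/v+u+v,\label{minsum}\\
\sum_{p\le u}e(\xi p)\log p\lesssim xv^{-1/2}+x^{4/5}+(xv)^{1/2},\label{vino}\\
\sum_{r\le P}\ \psum_{\chi\bmod r}\ \max_{u'\le u}\Big|\sum_{p\le u'}\chi(p)\log p\Big|\lesssim x+x^{5/6}P+x^{1/2}P^2.\label{vaughan}
\end{gather}

\section{Proof of Theorem \ref{main}}\label{secmain}

All our results come from the following statement. Parts (1) and (2) are proved in this section. Part (3) is needed only for Theorem \ref{quarter} and is proved in Section \ref{secquarter}.

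\begin{theorem}\label{key}
For each $\delta\in(0,1)$ there are $c(\delta)>0$ and $k_0(\delta)$ such that the following holds. Let $k\ge k_0(\delta)$, assume Hypothesis \ref{hyp}, and let $x$ be large. Then there are a number $\varpi\ge c(\delta)(\log k)/k$ and a probability measure on $\mathcal T(x)$ such that:
\begin{enumerate}
\item every point has probability $\ll(\log x)^k/x$;
\item $\Pr(n_i\text{ is prime})\ge(1-\delta)\varpi$ for $1\le i\le k$;
\item $\Pr(n_i\text{ and }n_j\text{ are prime})\le(4+\delta)\varpi^2$ if $1\le i<j\le k$ and $\alpha_i=\alpha_j$.
\end{enumerate}
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main} from Theorem \ref{key}]
Take $\delta=1/2$. If $C$ is large and $k\ge e^{Cm}$, the expected number of primes among $n_1,\dots,n_k$ is at least $m$. So there are at least $m$ primes with probability at least $1/k$. By (1), this happens at $\gg x/(\log x)^k$ points of any tube satisfying Hypothesis \ref{hyp}.

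By admissibility, choose $b_0$ so that the numbers $b_i=L_i(b_0)$ satisfy Hypothesis \ref{hyp}. Avoiding at most $k$ values of $b_0$, we may assume that $\alpha_ib_0+\beta_i\notin\Z$ whenever $\alpha_i$ is irrational. On the tube, $\zeta_i=\alpha_i(n_0-b_0)-(n_i-b_i)$ satisfies $|\zeta_i|\le(1+\alpha_i)\epsilon$, and
$$\alpha_in_0+\beta_i=n_i+\{\alpha_ib_0+\beta_i\}+\zeta_i.$$
For small $\epsilon$ we have $\zeta_i=0$ when $\alpha_i$ is rational, and so in every case
\begin{equation}\label{floor}
n_i=L_i(n_0)\qquad(1\le i\le k).
\end{equation}
Thus $n_0$ determines $\bn$. Finally, $n_0\in[x,2x)$ for all but $O(1)$ points of the tube.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
Let $k=\lceil e^{Cm}\rceil$. From the numbers $\lfloor\alpha r+\beta\rfloor$, $0\le r\le\Delta_m$, remove a least populated residue class modulo each $p\le k$ in turn. For a suitable $\Delta_m\ll k\log k$, there remain $k$ numbers $b_i=\lfloor\alpha r_i+\beta\rfloor$, and they miss a class modulo every prime. Given $W$, choose $v$ with all $b_i+v$ coprime to $W$. For infinitely many $n$ we have $\alpha n\in[v,v+\epsilon)+W\Z$, and then $\lfloor\alpha(n+r_i)+\beta\rfloor\equiv b_i+v\pmod W$ if $\epsilon$ is small. Hence these $k$ forms are admissible, and Theorem \ref{main} applies.
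\end{proof}

\begin{proof}[Proof of Corollary \ref{ratios}]
Choose $c>0$ so that $1$ and the numbers $\alpha_i=cu_i$ are linearly independent. Let $\eta$ be small, and let $\epsilon$ be much smaller. By Kronecker's theorem there is a $\bb$ with distinct $b_i\equiv1\pmod{W_0}$ and $|b_0-b_i/\alpha_i-i\eta|<\epsilon$ for $1\le i\le k$. On the tube, for $1\le i<j\le k$,
$$n_iu_j/u_i-n_j=\alpha_j(j-i)\eta+O(\epsilon)\in(0,1).$$
As shown above, infinitely many such points have $m$ prime coordinates, and some set of $m$ positions recurs.
\end{proof}

We turn to Theorem \ref{key}. Put $\kappa=10^{-3}$, let $X\le x$ be large, and put $H=(\log X)^3$. The set of \emph{resonances} of a vector $\bq$ is
$$\cR(\bq)=\Big\{\br\in\prod_{i=0}^kq_i^{-1}\Z:\ \max_i|\rho_i|\le H,\ |\ba\cdot\br|\le X^{-1/2}\Big\}.$$
A prime \emph{occurs in} $\rho_i$ if it divides the reduced denominator of $\rho_i$.

\begin{lemma}\label{few}
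Let $2\le P\le X^\kappa$ and $1\le i,j\le k$.
\begin{enumerate}
\item If $|\bq|\le X^{2\kappa}$, there are $\ll P^{1/4}\log X$ primes $p\le P$ such that $p\nmid q_i$ and $p$ occurs in $\rho_i$ for some $\br\in\cR(\bq p^{(i)})$.
\item If $|\bq|\le X^{\kappa}$, there are $\ll P^{1/2}(\log X)^2$ pairs of distinct primes $p,\ell\le P$ such that $p\nmid q_i$, $\ell\nmid q_j$ and, for some $\br\in\cR(\bq p^{(i)}\ell^{(j)})$, $p$ occurs in $\rho_i$ and $\ell$ occurs in $\rho_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lfloor\log X/(30\log P)\rfloor$. Then $s\le\log X$, $P^{2s}\le X^{1/15}$ and $P^{s/4}\ge X^{3\kappa}$. Let $\mathcal B$ be the set of vectors in $\prod_hq_h^{-1}\Z$ with all entries at most $H+2$ in absolute value. The sums of $s$ elements of $\mathcal B$ take at most $|\bq|(2s(H+2)+1)^{k+1}\le X^{3\kappa}$ values. Since $\binom ns\ge(n/s)^s$, any list of more than $sP^{1/4}$ elements of $\mathcal B$ has two different sets of $s$ positions with the same sum.

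(1) For each prime $p$ in question, choose a resonance and subtract a fraction $a_p/p$, with $0<a_p<p$, from its $i$th entry so as to land in $\mathcal B$. If there are more than $sP^{1/4}$ such primes, then subtracting two equal sums gives $|\alpha_iu|\le2sX^{-1/2}$, where $u$ is a sum of between $1$ and $2s$ terms $\pm a_p/p$ with distinct $p$. But $u\ne0$, so $|u|\ge P^{-2s}\ge X^{-1/15}$. This is a contradiction.

(2) There is at most one reduced fraction $g/g'$ with $1\le g'\le X^{1/7}$ and $|g/g'+\alpha_j/\alpha_i|\le X^{-1/3}$. If there is none, put $g'=1$. Take a maximal family of pairs $(p,\ell)$ as in the statement in which no prime appears twice, and set aside the at most $\log X$ pairs with $p\mid g'$.

Suppose that more than $sP^{1/4}$ pairs remain. For each of them, subtract $a_p/p$ from the $i$th entry of a resonance and $a_\ell/\ell$ from its $j$th entry so as to land in $\mathcal B$. As before, we obtain
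$$|\alpha_iu+\alpha_jv|\le2sX^{-1/2},\qquad u=\sum\pm\frac{a_p}p,\quad v=\sum\pm\frac{a_\ell}\ell,$$
where both sums run over the same nonempty set of at most $2s$ pairs. Here $|v|\ge X^{-1/15}$, and $u/v$ has denominator at most $2sX^{2/15}\le X^{1/7}$. Hence $u/v=g/g'$. A prime $p$ in the first sum divides the denominator of $u$ but not that of $v$. So $p\mid g'$, which is a contradiction.

The family therefore has $\ll P^{1/4}\log X$ members. By maximality, every pair shares a prime with one of them. Part (1), applied to $\bq p^{(i)}$ or $\bq\ell^{(j)}$, shows that each prime lies in $\ll P^{1/4}\log X$ pairs.
\end{proof}

An \emph{$X$-twist of period $r$} is a function $G(\bn)=\chi(n_1)\Psi(n_1)$, where $\chi:\Z\to\mathbb C$ has period $r$, $\Psi:\R\to\mathbb C$ has Lipschitz constant at most $1/X$, and $|\chi|,|\Psi|\le1$. If $g$ has period $q$ and $\widehat g(\rho)$ denotes the mean of $g(n)e(-\rho n)$, then Poisson summation gives
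\begin{equation}\label{poisson}
\sum_ng(n)\psi(u-n)=\sum_{\rho\in q^{-1}\Z}\widehat g(\rho)\widehat\psi(\rho)e(\rho u).
\end{equation}
Let $g_i$ be the indicator of $d_i\Z$, multiplied by $\chi$ when $i=1$. For $r|\bd|\le X^\kappa$ we claim that
\begin{equation}\label{fourier}
\av{G\one_\bd}=\sum_{\br\in\cR(r^{(1)}\bd)}c(\br)\prod_{i=0}^k\widehat g_i(\rho_i)+O(X^{-2/5}),
\end{equation}
where $c(\br)\ll1$ does not depend on $\bd$. Indeed, replace $\Psi(n_1(t))$ by $\Psi(\alpha_1t+b_1)$ at a cost $O(1/X)$, and apply \eqref{poisson} in every coordinate. The terms with some $|\rho_i|>H$ are negligible by the decay of $\widehat\psi$. There are $\lesssim_XX^\kappa$ other terms. Integration by parts in $t$ shows that each of these with $|\ba\cdot\br|>X^{-1/2}$ is $O(X^{-1/2})$.

\begin{proposition}\label{indep}
Let $G$ be an $X$-twist of period $r\le X^{\kappa/3}$, and let $y\ge3$ satisfy $\exp((\log y)^2)\le X^{\kappa/3}$. Then
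$$\fsum_{|\bff|\le X^{\kappa/3}}\big|\av{GS_y\one_\bff}-\fg(\bff)\av{GS_y}\big|\lesssim_Xy^{-1/4}.$$
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of squarefree $\bd$ with $|\bd|\le X^{2\kappa/3}$ such that no prime $p>y$ divides two entries. Write $\bd=\be\bff$, where $\be$ contains the primes up to $y$ and $\bff$ the others. We first show that
\begin{equation}\label{raw}
\sum_{\bd\in\mathcal D}\Big|\av{G\one_\bd}-\frac{\av{G\one_\be}}{|\bff|}\Big|\lesssim_Xy^{-1/4}.
\end{equation}
Call $\bd$ \emph{$r$-regular} if $(f_1,r)=1$ and $\cR(r^{(1)}\bd)=\cR(r^{(1)}\be)$. In that case, by the Chinese Remainder Theorem, passing from $\be$ to $\bd$ divides each $\widehat g_i(\rho_i)$ in \eqref{fourier} by $f_i$. So the summand in \eqref{raw} is $O(X^{-2/5})$. Errors of this size are negligible even when summed over $\mathcal D$.

Call $\bd$ \emph{singular} if it is not $1$-regular, that is, if a prime greater than $y$ occurs in one of its resonances. Taking $G=1$, we have
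\begin{equation}\label{nonsing}
\av{\one_\bd}=\av{\one_\be}/|\bff|+O(X^{-2/5})\qquad\text{for nonsingular }\bd.
\end{equation}
Let $\mathcal E$ be the indicator that some singular $\bd$ divides $\bn$. Then $\av{\mathcal E}\le\sum\av{\one_\bd}$, where the sum is over the singular $\bd$ that are minimal under divisibility. By minimality, such a $\bd$ has a resonance whose reduced denominators are exactly the $d_i$. Let $p>y$ be the largest prime factor of $|\bd|$, with $p\mid d_i$ say.

The vectors $\bd=p^{(i)}$ contribute $\lesssim_Xy^{-3/4}$, by \eqref{moments} and Lemma \ref{few}(1). Every other one can be written as $\bd=\bq p^{(i)}\ell^{(j)}$ with $\ell<p$. Both $\bq$ and $\bq p^{(i)}$ are nonsingular, so \eqref{nonsing} gives
$$\av{\one_\bd}\le\av{\one_{\bq p^{(i)}}}=\av{\one_\bq}/p+O(X^{-2/5}).$$
For fixed $\bq,i,j$, Lemma \ref{few}(2) and a dyadic decomposition show that the sum of $1/p$ over the possible pairs $(p,\ell)$ is $\lesssim_Xy^{-1/2}$. Also $\sum_\bq\av{\one_\bq}\le\av{T_X}\lesssim_X1$. Thus $\av{\mathcal E}\lesssim_Xy^{-1/2}$, and by the Cauchy--Schwarz inequality
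\begin{equation}\label{singmass}
\sum_{\bd\text{ singular}}\av{\one_\bd}\le\av{T_X\mathcal E}\lesssim_Xy^{-1/4}.
\end{equation}

By \eqref{nonsing} and \eqref{singmass}, it remains to bound the sum of $\av{\one_\be}/|\bff|$ over the $\bd$ that are not $r$-regular. For such a $\bd$, some prime $p\mid f_i$ either divides $r$, or does not divide $r$ and occurs in the $i$th entry of a resonance of $r^{(1)}\bd$. Fix $i$ and $\bd/p^{(i)}$. By Lemma \ref{few}(1), the sum of $1/p$ over these primes is $\lesssim_Xy^{-3/4}$. Summing over $\be$ and $\bff/p^{(i)}$ costs a factor $\lesssim_X1$. This proves \eqref{raw}.

Combining \eqref{raw} with \eqref{rankin} and \eqref{moments} gives the required bound for the $\bff$ with $|\bff|$ squarefree. For the other $\bff$ we have $\fg(\bff)=0$, and some prime $p\in(y,X]$ divides $f_i$ and $f_j$ with $i\ne j$. We claim that
\begin{equation}\label{gcd}
\av{S_y\one_{p^{(i)}p^{(j)}}}\ll1/(py).
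\end{equation}
The points $(u,v)=(n_i/p,n_j/p)$ lie in a symmetric parallelogram $u\ll x/p$, $\alpha_ju-\alpha_iv\ll1/p$, of area $O(x/p^2)$. If it contains two linearly independent lattice points, then it contains $O(x/p^2)$ lattice points in all. Otherwise our points are multiples of a single primitive vector $(a,a')$ with positive entries. Since $n_i\ne n_j$ and $n_in_j$ has no prime factor up to $y$, we have $\max(a,a')>y$, and there are $O(x/(py))$ points. This proves \eqref{gcd}. Summing it over $p$ and arguing as in \eqref{singmass}, we find that these $\bff$ contribute $\lesssim_Xy^{-1/2}$.
\end{proof}

From now on $y=(\log x)^A$, where $A$ is sufficiently large in terms of $k$. Proposition \ref{indep} loses only powers of $\log X$, not of $\log x$. This allows us to reach the primes below $y$ by induction.

\begin{lemma}\label{density}
We have $\av{S_y}\gg(\log y)^{-k}$. Moreover, let $G=\chi\Psi$ be an $x^{1/2}$-twist in which $\chi$ is a primitive character modulo $r\le x^{\kappa/6}$. Then $\av{GS_y}=o(\av{S_y})$ as $r\to\infty$, uniformly.
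\end{lemma}

\begin{proof}
Put $V(z)=\prod_{k<p\le z}(1-k/p)\asymp(\log z)^{-k}$. Let $G$ be an $x^{1/2}$-twist of period $r\le x^{\kappa/6}$, let $z$ be large, and let $z<z'\le\min(z^2,y)$. As in \eqref{rankin},
$$S_{z'}=S_z\sum_\bff\mu(\bff)\one_\bff+O(T_{z'}^2/z'),\qquad\sum_\bff\mu(\bff)\fg(\bff)=\frac{V(z')}{V(z)}+O(1/z'),$$
where $f_i\mid W(z')/W(z)$ and $|\bff|\le\exp((\log z')^2)$. Apply Proposition \ref{indep} with $z$ in place of $y$ and with $X=\max(r,\exp(4(\log z)^2))^{3/\kappa}\le x^{1/2}$. Summing the resulting estimates along $z,z^2,z^4,\dots$, we obtain
\begin{equation}\label{telescope}
\frac{\av{GS_y}}{V(y)}=\frac{\av{GS_z}}{V(z)}+O\big((\log rz)^{C'}z^{-1/4}\big)\qquad(z\le y),
\end{equation}
with $C'$ depending only on $k$.

Take $G=1$ and $z$ fixed. We have
$$S_z(\bn(t))\Phi(t)\ge\sum_{\bv\in\Gamma}S_z(\bb+\bv)\prod_{i=0}^k\psi(\alpha_it-v_i).$$
By the minimality of $\mathcal U$, the line $t\ba$ is equidistributed in the torus $\mathcal U/W(z)\Gamma$. Hence $\liminf_{x\to\infty}\av{S_z}\ge c_0\prod_{p\le z}\delta_p$, where $c_0>0$ is independent of $z$, and $\delta_p$ is the proportion of $\bv\in\Gamma/p\Gamma$ with $p\nmid\prod_{i\ge1}(b_i+v_i)$. If $p\nmid W_0$, each $v_i$ is uniformly distributed modulo $p$, so $\delta_p\ge1-k/p$. If $p\mid W_0$, the class $\bv=0$ gives $\delta_p\ge p^{-k-1}$. Thus $\liminf_{x\to\infty}\av{S_z}/V(z)\gg1$ uniformly in $z$. Fixing $z$ large in \eqref{telescope} proves the first assertion.

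For the second, take $z=(\log r)^A$, so that the error in \eqref{telescope} is $o(1)$. Expand $S_z$ by \eqref{rankin}, in which now $|\be|=r^{o(1)}$, and apply \eqref{fourier} with $X=r^{3/\kappa}$. The evaluation of Gauss sums gives $|\widehat g_1|\le r^{-1/2}$, since the indicator of $e_1\Z$ is an average of additive characters. In a resonance, $\rho_1$ is determined by the other entries, so there are $r^{o(1)}$ resonances. Therefore
$$\av{GS_z}\ll r^{-1/2+o(1)}+\av{T_z^2}/z=o(V(z)).\qedhere$$
\end{proof}

We now introduce the primes. The first step is to discard functions with small Fourier transform.

\begin{lemma}\label{uniform}
Let $D=x^c$ with $0<c<1$ fixed. Suppose that $F:\Z\to\mathbb C$ satisfies $\sum_n|F(n)|^2\lesssim x$ and $\sum_{n\in I}F(n)e(\xi n)\ll xD^{-9/8}$ for all intervals $I$ and all real $\xi$. Then, for $1\le i\le k$,
$$\fsum_{|\bff|\le D}|\av{F(n_i)S_y\one_\bff}|\lesssim1/y.$$
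\end{lemma}

\begin{proof}
Insert \eqref{rankin}. Its error term contributes $\ll\av{|F(n_i)|T_x^3}/y\lesssim1/y$. There remain $Dx^{o(1)}$ terms $\av{F(n_i)\one_\bd}$. In each of them, apply \eqref{poisson} to the coordinates other than $i$; the coefficients have absolute sum $O(1)$. Substituting $u=\alpha_it+b_i-n$ in the remaining integral, we bound the term by
$$\ll\frac1x\sup_{I,\xi}\Big|\sum_{n\in I,\ d_i\mid n}F(n)e(\xi n)\Big|.$$
Detecting $d_i\mid n$ by additive characters shows that this is $O(D^{-9/8})$.
\end{proof}

Let $\vartheta(n)=\log n$ if $n$ is a prime in $[\frac12x\min\alpha_i,\,3x\max\alpha_i]$, and let $\vartheta(n)=0$ otherwise. The next proposition takes the place of the Bombieri--Vinogradov theorem. The major arc model in its proof, with one term for each primitive character, follows Green \cite{Gre} and Grimmelt and Ter\"av\"ainen \cite{GT}.

\begin{proposition}\label{primes}
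For each $\delta>0$ there is a $\theta\in(0,\delta]$, depending only on $\delta$, such that for $1\le i\le k$
$$\fsum_{|\bff|\le x^\theta,\ f_i=1}\big|\av{\vartheta(n_i)S_y\one_\bff}-\fg(\bff)\mathcal M_i\big|\lesssim y^{-1/4},$$
where $\mathcal M_i=(1+O(\delta))\,\fw\av{S_y}$ does not depend on $\bff$.
\end{proposition}

\begin{proof}
By symmetry take $i=1$. Let $\theta\le\kappa/24$, $Q=x^{3\theta}$ and $h=\lfloor x/Q^2\rfloor$. With $c_q$ denoting Ramanujan's sum, put
$$\vartheta^\sharp(n)=\frac1h\sum_{n-h<l\le n}\vartheta(l)\sum_{q\le Q}c_q(n-l).$$
Then $\sum_n\vartheta^\sharp(n)e(\xi n)$ equals $\sum_n\vartheta(n)e(\xi n)$ multiplied by
$$\sum_{q\le Q}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\frac1h\sum_{0\le l<h}e((\xi-a/q)l).$$
The fractions other than the one nearest to $\xi$ contribute $O(Q^4/h)$. So this multiplier is always $O(1)$, and it is $1+O(1/Q)$ if $|\xi-a/q|\le Q/x$ for some $q\le Q$. For all other $\xi$, Dirichlet's theorem allows us to apply \eqref{vino} with $Q<v\le x/Q$. Hence the Fourier transform of $\vartheta-\vartheta^\sharp$ is $\lesssim xQ^{-1/2}$. Restricting to an interval costs a factor $\log x$, and Parseval's identity gives $\sum|\vartheta-\vartheta^\sharp|^2\lesssim x$. By Lemma \ref{uniform}, we may replace $\vartheta$ by $\vartheta^\sharp$.

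For $(l,q)=1$ we have the identity
$$c_q(n-l)=\sum_{\substack{rs=q\\(r,s)=1}}\frac r{\phi(r)}\,\frac{\mu(s)c_s(n)}{\phi(s)}\psum_{\chi\bmod r}\chi(l)\overline\chi(n).$$
Indeed, both sides are multiplicative in $q$, and they agree at prime powers by orthogonality. Since $c_s(n)=\sum_{g\mid(s,n)}g\mu(s/g)$, it follows that
$$\vartheta^\sharp(n)=\sum_{r\le Q}\ \psum_{\chi\bmod r}\overline\chi(n)\Psi_\chi(n)\sum_{g\mid n}a_r(g),$$
where
$$\Psi_\chi(n)=\frac1h\sum_{n-h<l\le n}\vartheta(l)\chi(l),\qquad a_r(g)=\frac{r\mu(g)g}{\phi(r)}\sum_{\substack{s\le Q/r,\ g\mid s\\(s,r)=1}}\frac{\mu^2(s)}{\phi(s)}\lesssim1.$$
Let $M_\chi=Q^{-3}+\max|\Psi_\chi|$, with maxima taken over the values of $n_1(t)$ for $x\le t\le2x$. On these values $\overline\chi\Psi_\chi/M_\chi$ agrees with an $x^{1/2}$-twist, because $\Psi_\chi(n+1)-\Psi_\chi(n)\ll(\log x)/h$. Apply Theorem \ref{gallagher} with $P=Q^3$. If $\theta$ is small in terms of $\delta$, it gives $M_\chi\ll1$ for the exceptional character, and
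\begin{equation}\label{galsmall}
\max|\Psi_1-1|+\sum_{\chi\ne1\text{ not exceptional}}M_\chi\le\delta.
\end{equation}

In the presence of $S_y$, only those $g$ coprime to $W(y)$ contribute. Apply Proposition \ref{indep} with $X=x^{1/2}$ to the vectors $g^{(1)}\bff$, for each $\chi$. Replacing $\fg(g^{(1)}\bff)$ by $\fg(\bff)/g$ costs $\lesssim1/y$ in total, since the two differ only if a prime $p>y$ divides both $g$ and $|\bff|$. As $\sum_\chi M_\chi\ll1$, we obtain the required estimate with
$$\mathcal M_1=\sum_{r\le Q}\sigma_r\psum_{\chi\bmod r}\av{\overline\chi\Psi_\chi S_y},\qquad\sigma_r=\fsum_g\frac{a_r(g)}g=\frac r{\phi(r)}\sum_{\substack{s\le Q/r,\ s\mid W(y)\\(s,r)=1}}\frac1{\phi(s)}.$$
Here $0\le\sigma_r\le\fw\prod_{p\mid r,\,p>y}p/(p-1)=(1+o(1))\fw$, and $\sigma_1\sim\fw$ by Rankin's trick. The exceptional character contributes $o(\fw\av{S_y})$ by Lemma \ref{density}. Now \eqref{galsmall} gives the stated value of $\mathcal M_1$.
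\end{proof}

\begin{proof}[Proof of Theorem \ref{key}, parts (1) and (2)]
It suffices to prove the theorem for small $\delta$, with $O(\delta)$ in place of $\delta$. We choose the sieve function in the manner of \cite{May15}. Let $a=\delta/(4k\log k)$, and let $g$ be the positive multiple of $1/(a+t)$ on $[0,1/2]$, zero elsewhere, with $\int g^2=1$. As $k\to\infty$,
$$\sigma:=\Big(\int g\Big)^2\sim\frac{\delta\log k}{4k},\qquad k\int tg(t)^2\,dt\le\frac\delta4+o(1).$$
Let $\mathcal F(t)=\prod_ig(t_i)$ on the simplex $\sum t_i\le1$, and zero elsewhere. By Markov's inequality, the set where $\sum_{j\ne i}t_j>1/2$ has measure at most $\delta$ for the density $\prod_{j\ne i}g(t_j)^2$. Consequently
$$1-\delta\le\|\mathcal F\|_2^2\le1,\qquad\Big\|\int\mathcal F\,dt_i\Big\|_2^2\ge(1-\delta)\sigma,\qquad\Big\|\iint\mathcal F\,dt_i\,dt_j\Big\|_2^2\le\sigma^2.$$
Replace $\mathcal F$ by a close $L^2$ approximation that is smooth and supported inside the simplex. Take $F\in C_c^\infty(\R^k)$ with $F(t)=\int_{u\ge t}\mathcal F(u)\,du$ on $[0,\infty)^k$. Let $F_i$ and $F_{ij}$ be its restrictions to $t_i=0$ and to $t_i=t_j=0$. Then
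\begin{equation}\label{integrals}
I(F)=1+O(\delta),\qquad I(F_i)\ge(1-O(\delta))\sigma,\qquad I(F_{ij})\le(1+O(\delta))\sigma^2.
\end{equation}

Take $\theta$ from Proposition \ref{primes}, let $R=x^{\theta/100}$, and define $\lambda_\bff$ as in Lemma \ref{selberg}. It vanishes for $|\bff|>R$. Put
$$\nu=S_y\Big(\fsum_\bff\lambda_\bff\one_\bff\Big)^2,\qquad\mathcal N=\av{S_y}\Big(\frac\fw{\log R}\Big)^k,\qquad\varpi=\sigma\frac{\log R}{\log x}=\frac{\sigma\theta}{100}.$$
By Lemma \ref{density}, $\mathcal N\gg(\log x)^{-k}$. Expand the square, noting that only $f_i=1$ contributes when $n_i$ is prime. Propositions \ref{indep} (with $X=x$ and $G=1$) and \ref{primes}, followed by Lemma \ref{selberg}, give
\begin{gather*}
\av\nu=(1+O(\delta))\mathcal N,\qquad\av{\nu\one_{n_i\text{ prime}}}\ge(1-O(\delta))\varpi\mathcal N,\\
\sum_{i=1}^k\sum_{p\le R^\tau}\av{\nu\one_{p^{(i)}}}\ll(\tau^2+o(1))\mathcal N\qquad(0<\tau<1).
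\end{gather*}
To justify the error terms, note that a modulus $\bff$ arises at most $\prod_i8^{\omega(f_i)}$ times, where $\omega$ counts prime factors. By the Cauchy--Schwarz inequality and \eqref{moments}, the total error is $\lesssim y^{-1/8}$. This is $o(\mathcal N)$ when $A$ is large.

Fix $\tau$ so small that the last double sum is at most $\delta\varpi\mathcal N$. Delete the points at which $n_1\cdots n_k$ has a prime factor up to $R^\tau$. At the remaining points $n_1,\dots,n_k$ have $O(1)$ divisors, so $\nu\ll1$. Give each remaining point the mass that it contributes to $\av\nu$, and normalize. This measure satisfies (1) and (2).
\end{proof}

\section{Proof of Theorem \ref{quarter}}\label{secquarter}

We first prove part (3) of Theorem \ref{key} for the measure just constructed. Assume that $\delta<1/10$ and $\alpha_i=\alpha_j$, so that $n_j=n_i+h$ on the tube, where now $h=b_j-b_i\ne0$. Put
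$$Z=x^{1/2-\delta},\qquad D=R^2=x^{\theta/50},\qquad U=D^{10}\le x^{\delta/5}.$$
Let $w(n)=\sum_{g\mid n}\lambda_g^+$, with the weights of Lemma \ref{linear}. Then
$$w=\fsum_{q\le Z}B_qu_q,\qquad u_q(n)=\prod_{p\mid q}\Big(\one_{p\mid n}-\frac1{p-1}\Big),\qquad B_q=\sum_{g:\,q\mid g}\frac{\lambda_g^+}{\phi(g/q)}\lesssim1.$$
Let $w^\sharp$ be the part of this sum with $q\le U^3$. Expanding the products, we have $w^\sharp(n)=\sum^\flat_{g\mid n,\ g\le U^3}\lambda_g^\sharp$, where $\lambda_g^\sharp\lesssim1$ and
\begin{equation}\label{B1}
\sum_g\frac{\lambda_g^\sharp}{\phi(g)}=B_1\le(4+O(\delta))\frac\fw{\log x}.
\end{equation}

The minor arc argument in the next lemma is that of Mikawa \cite{Mik} and Matom\"aki \cite{Mat}. A similar removal of sieve weights with a power saving appears in \cite{GT}.

\begin{lemma}\label{remove}
Uniformly for intervals $I$ and real $\xi$,
$$\sum_{n\in I}\vartheta(n)(w-w^\sharp)(n+h)e(\xi n)\ll x^{1+o(1)}U^{-1/8}.$$
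\end{lemma}

\begin{proof}
Choose a reduced fraction $a/v$ with $v\le x/U$ and $|\xi-a/v|\le U/(vx)$.

Suppose first that $v\le U$. On the support of $\vartheta$ we have $u_q(n+h)=\phi(q)^{-1}\sum^*_{\chi\bmod q}\chi(n)\overline\chi(-h)$. At the cost of a factor $O(U^2)$, partial summation and an expansion of $e(an/v)$ allow us to replace $e(\xi n)$ by a character $\chi'$ modulo $v$. As $q$ and $\chi$ vary, the primitive characters inducing $\chi\chi'$ are distinct, and they have conductor at most $qU$. Apply \eqref{vaughan} on dyadic ranges of $q\in(U^3,Z]$. The sum is
$$\lesssim U^2\big(x/U^3+x^{5/6}U+x^{1/2}ZU^2\big)\ll x/U.$$

Now let $v>U$. It suffices to bound $\sum_g|\sum_{n\in I,\ g\mid n+h}\Lambda(n)e(\xi n)|$, where $g$ runs over the supports of $\lambda^+$ and $\lambda^\sharp$, and $n\asymp x$ on $I$. The higher prime powers contribute $\ll x^{1/2+o(1)}$. Use Vaughan's identity with both parameters $x^{1/3}$. By \eqref{minsum}, the Type I sums are
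$$\ll x^{o(1)}\sum_{g\le Z}\sum_{l\le x^{1/3}}\min\big(x/(gl),\|\xi gl\|^{-1}\big)\ll x^{1+o(1)}/U.$$

In a Type II sum $\Sigma$, we sum over products $ln$ with $l\asymp L$, $n\asymp N$, $LN\asymp x$ and $x^{1/3}\ll N\ll x^{1/2}$. Factor each $g$ as $g_1g_2$ with $g_1\ll Nx^{-\delta}$ and $g_2\ll x^{1/2}/N$. This is possible by Lemma \ref{linear}, or with $g_2=1$ if $g\le U^3$. Restrict to $G\le g_1<2G$, and apply the Cauchy--Schwarz inequality in $l$ and $g_1$. On expanding the square we get variables $g_2,g_2'$ and $n\equiv n'\pmod{g_1}$, since $(h,g)=1$. The variable $l$ runs over an interval in one class modulo $s=g_1[g_2,g_2']\ll L$, and contributes $\ll\min(L/s,\|\xi s(n-n')\|^{-1})$. Separate the terms $n=n'$, and write $s|n-n'|=g_1^2z$ in the others. This gives
$$|\Sigma|^2\ll x^{2-\delta+o(1)}+x^{1+o(1)}\Omega,\qquad\Omega=G\sum_{G\le g_1<2G}\ \sum_{z\ll x^{1-\delta}/G^2}\min\Big(\frac x{g_1^2z},\frac1{\|\xi g_1^2z\|}\Big).$$
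By \eqref{minsum}, $\Omega\ll x^{1+o(1)}G/U$, which is enough if $G\le U^{1/2}$.

For larger $G$, split $z$ dyadically. Summing Fej\'er kernels of dyadic degrees, we can majorize $\min(Y,\|t\|^{-1})$ by a trigonometric polynomial of degree at most $Y$ with coefficients $O(\log2Y)$. The Cauchy--Schwarz inequality, Weyl differencing and \eqref{minsum} then give
\begin{align*}
\Omega&\ll x^{1-\delta+o(1)}+x^{o(1)}G\sum_{1\le u\ll x/G^2}\Big|\sum_{G\le g_1<2G}e(\xi ug_1^2)\Big|\\
&\ll x^{1-\delta+o(1)}+x^{1/2+o(1)}(x/G+x/v+v)^{1/2}\ll x^{1+o(1)}U^{-1/4}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}, part (3)]
We claim that
$$\fsum_{|\bff|\le D,\ f_i=f_j=1}\big|\av{\vartheta(n_i)w(n_j)S_y\one_\bff}-\fg(\bff)B_1\mathcal M_i\big|\lesssim y^{-1/4}.$$
Both $w$ and $w^\sharp$ are $\lesssim$ the divisor function, and $U^{-1/8}=D^{-5/4}$. So Lemmas \ref{remove} and \ref{uniform} allow us to replace $w$ by $w^\sharp$. Since $U^3D\le x^\theta$, Proposition \ref{primes} applies to the vectors $g^{(j)}\bff$. Replacing $\fg(g^{(j)}\bff)$ by $\fg(\bff)/\phi(g)$ costs $\lesssim1/y$ in total, and \eqref{B1} gives the claim.

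Now $w\ge0$, and $w(n_j)=1$ if $n_j$ is prime. Treating the error terms as before, and using Lemma \ref{selberg}, \eqref{integrals} and \eqref{B1}, we obtain
\begin{align*}
\av{\nu\one_{n_i,n_j\text{ prime}}}&\le\frac{1+o(1)}{\log x}\Big\langle\vartheta(n_i)w(n_j)S_y\Big(\fsum_{\bff:\,f_i=f_j=1}\lambda_\bff\one_\bff\Big)^2\Big\rangle\\
&\le(4+O(\delta))\frac{\fw^2\av{S_y}}{(\log x)^2}\,\sigma^2\Big(\frac\fw{\log R}\Big)^{k-2}=(4+O(\delta))\varpi^2\mathcal N.
\end{align*}
Dividing by the total mass $(1+O(\delta))\mathcal N$ proves (3).
\end{proof}

The last step adapts the block argument of Banks, Freiberg and Maynard \cite{BFM} and Pintz \cite{Pin}.

\begin{proof}[Proof of Theorem \ref{quarter}]
Choose $\delta$ with $J(1-\delta)^2/(4+\delta)>\lceil J/4\rceil-1$, and let $k$ be a large multiple of $J$. Divide $\{1,\dots,k\}$ into $J$ equal blocks. For $i$ in the $j$th block, let $\alpha_i,\beta_i$ be the coefficients of $L_j$. This determines $W_0$. The slopes are irrational, so we can choose integers $r_i\ge0$ such that $\alpha_ir_i+\beta_i\notin\Z$ and the numbers $b_i=\lfloor\alpha_ir_i+\beta_i\rfloor$ are distinct and congruent to $1$ modulo $W_0$. Take $b_0=0$ and $\epsilon$ small. Hypothesis \ref{hyp} holds, and as in \eqref{floor} we have $n_i=L_j(n_0+r_i)$ on the tube, for $i$ in the $j$th block.

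Let $Y_j$ count the primes $n_i$ in the $j$th block, and put $M=k\varpi/J$. By Theorem \ref{key},
$$\mathbb EY_j\ge(1-\delta)M,\qquad\mathbb E\,Y_j(Y_j-1)\le(4+\delta)M^2,$$
and $M\to\infty$ with $k$. By the Cauchy--Schwarz inequality,
$$\Pr(Y_j\ge m)\ge\frac{(\mathbb EY_j-m)^2}{\mathbb EY_j+(4+\delta)M^2}\ge\frac{((1-\delta)M-m)^2}{(1-\delta)M+(4+\delta)M^2},$$
where we used that the middle expression increases with $\mathbb EY_j$. The right side tends to $(1-\delta)^2/(4+\delta)$. So for a suitable fixed $k$, the expected number of $j$ with $Y_j\ge m$ exceeds $\lceil J/4\rceil-1$ by a positive constant. With probability $\gg1$ there are therefore at least $J/4$ such indices. Part (1) of Theorem \ref{key} now gives the result, with $B=k$ and $\Delta=\max r_i$.
\end{proof}

\end{document}
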